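\documentclass{amsart}
\usepackage{amssymb}

\title{Schur positivity by sliding and folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schur functions, Schur positivity, Schur log-concavity,
Littlewood-Richardson rule, Gelfand-Tsetlin patterns, cell transfer}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb Z}
\def\In{\mathrm{in}}
\def\Out{\mathrm{out}}

\begin{document}

\begin{abstract}
We give a short proof of the Lam-Postnikov-Pylyavskyy inequality for
arbitrary skew shapes. The proof is an explicit injection, and the only
theorem it relies on is the classical Littlewood-Richardson rule.
The inequalities conjectured by Okounkov, by Fomin-Fulton-Li-Poon, and
(for $q=1$) by Lascoux-Leclerc-Thibon follow.
\end{abstract}

\maketitle

\section{Schur positivity inequalities}
\label{sec:intro}

Every symmetric function has a unique expansion in the {\it Schur
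functions\/} $s_\kappa$, where $\kappa$ runs over partitions,
see~\cite{Mac}. We write $F\geq_s G$ when no coefficient in the expansion
of $F-G$ is negative. Lam, Postnikov, and Pylyavskyy~\cite{LPP} settled
three conjectures that compare products of skew Schur functions in this
order. Let us recall the statements.

The first one is a log-concavity property. Here and below, arithmetic
operations on partitions are applied to each part separately.

\begin{theorem}
\label{th:Oko}
{\rm \cite{LPP}, conjectured by Okounkov~\cite{Oko}} \
If $\lambda/\mu$ and $\nu/\rho$ are skew shapes for which
$\frac{\lambda+\nu}2$ and $\frac{\mu+\rho}2$ have integer parts, then
$\bigl(s_{\frac{\lambda+\nu}2/\frac{\mu+\rho}2}\bigr)^2\geq_s
s_{\lambda/\mu}\,s_{\nu/\rho}$.
\end{theorem}

The other two concern dealing out the parts of a partition in turn. Put
$\lambda^{[p,m]}:=(\lambda_p,\lambda_{p+m},\lambda_{p+2m},\dots)$, and let
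$\lambda\cup\nu$ be the partition whose parts are those of $\lambda$
together with those of $\nu$.

\begin{theorem}
\label{th:FFLP}
{\rm \cite{LPP}, conjectured by Fomin-Fulton-Li-Poon~\cite{FFLP}} \
Any partitions $\lambda$ and $\nu$ satisfy
$s_{(\lambda\cup\nu)^{[1,2]}}\,s_{(\lambda\cup\nu)^{[2,2]}}
\geq_s s_\lambda\, s_\nu$.
\end{theorem}

\begin{theorem}
\label{th:LLT}
{\rm \cite{LPP}, conjectured by Lascoux-Leclerc-Thibon~\cite{LLT}} \
For a fixed partition $\lambda$, the products
$\prod_{p=1}^m s_{\lambda^{[p,m]}}$ weakly increase with $m$ in the order
$\geq_s$.
\end{theorem}

All three are consequences of the main result of~\cite{LPP}, which is the
subject of this note. Let $\vee$ and $\wedge$ denote the coordinate-wise
maximum and minimum. For skew shapes $A=\lambda/\mu$ and $B=\nu/\rho$, put
$A\vee B:=(\lambda\vee\nu)/(\mu\vee\rho)$ and
$A\wedge B:=(\lambda\wedge\nu)/(\mu\wedge\rho)$.

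\begin{theorem}
\label{th:main}
{\rm Lam-Postnikov-Pylyavskyy~\cite[Theorem~5]{LPP}} \
For all skew shapes $A$ and $B$,
$$
s_{A\vee B}\,s_{A\wedge B}\geq_s s_A\,s_B.
$$
\end{theorem}

The proof in~\cite{LPP} expands the difference in the Temperley-Lieb
immanants of Rhoades and Skandera~\cite{RS1,RS2}. Their Schur positivity
comes from a theorem of Haiman~\cite{Hai}, which depends on the proof of the
Kazhdan-Lusztig conjecture. Nguyen and Pylyavskyy~\cite{NP} replaced that
step by constructing crystals on {\it shuffle tableaux\/} and checking
Stembridge's axioms. The resulting rule for $s_As_B$ was studied further by
Nguyen, Nguyen, and Woodruff~\cite{NNW}.

A second approach is due to Speyer~\cite{Spe} for straight shapes, and to Le
and Nguyen~\cite{LN} for skew shapes. They use the octahedron recurrence to
turn hives into new arrays called {\it skeps}, and then show that the number
of ways to complete one half of a skep is log-concave in the sense of
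Murota's $L$-convexity. This gives a more general inequality than
Theorem~\ref{th:main}, which we do not reprove.

Our proof is closest to these works. We count the Yamanouchi shuffle
tableaux of~\cite{NP,NNW}, and, following Speyer, we hold half of the data
fixed. The simplification comes from two observations. First, after a change
of variable, the other half is a function $f$ on a graph, with prescribed
parities and boundary values, constrained only by inequalities
$|f(u)-f(v)|\leq c_{uv}$. Negating $f$ exchanges $A$ and $B$, and negating a
suitable part of $f$ ({\it folding\/}) replaces them by $A\vee B$ and
$A\wedge B$. Second, the symmetry $f\mapsto -f$ also proves that the count
is correct: it lets us {\it slide\/} $A$ upward, one row at a time, until
the rule becomes the classical Littlewood-Richardson rule. Thus we need no
immanants, crystals, octahedron recurrence, or discrete convexity.

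Section~\ref{sec:background} sets up notation and the folding map.
Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and
Theorems~\ref{th:Oko}--\ref{th:LLT} are deduced in
Section~\ref{sec:consequences}.

\section{Background}
\label{sec:background}

In this section and the next, we fix an integer $n\geq1$ and a partition
$\kappa$ with at most $n$ parts. All tableaux are semistandard with entries
in $\{1,\dots,n\}$.

\subsection{Tableaux as functions on a graph}

Since we will move shapes vertically, we number rows by all integers,
increasing downward. Thus a {\it shape\/} $\lambda/\mu$ is a pair of weakly
decreasing integer sequences $(\lambda_r)_{r\in\Z}$ and $(\mu_r)_{r\in\Z}$
such that $\lambda_r\geq\mu_r$, with equality for all but finitely many $r$.
Its cells $(r,j)$, $\mu_r<j\leq\lambda_r$, form a translate of an ordinary
skew diagram. We extend the four partitions in Theorem~\ref{th:main} by
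giving them one common large value for all $r\leq 0$. This adds no cells and
commutes with $\vee$ and $\wedge$.

Consider the directed graph on $V:=\Z\times\{0,\dots,n\}$ with the arrows
$$
(r,i)\to(r,i-1)\qquad\textrm{and}\qquad(r,i)\to(r+1,i+1),
$$
whenever both ends lie in $V$. Its {\it boundary\/} is
$\partial V:=\Z\times\{0,n\}$. We identify a tableau $T$ of shape
$\lambda/\mu$ with its {\it Gelfand-Tsetlin pattern\/}
$$
T(r,i):=\mu_r+\#\{\textrm{entries $\leq i$ in row $r$}\}.
$$
A tableau is a chain of horizontal strips, so the tableaux of shape
$\lambda/\mu$ are exactly the functions $T:V\to\Z$ such that $T(r,0)=\mu_r$,
$T(r,n)=\lambda_r$, and $T(u)\geq T(v)$ for every arrow $u\to v$.

\subsection{The Littlewood-Richardson rule}

Define the {\it excess\/} $e_T:V\to\Z$ of a tableau $T$ to be zero on
$\partial V$ and, for $0<i<n$,
$$
e_T(r,i):=\#\{\textrm{entries $i+1$ in rows $\leq r$}\}
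-\#\{\textrm{entries $i$ in rows $<r$}\}.
$$
Row $r$ contains $T(r,i)-T(r,i-1)$ entries $i$. Hence, for a pair of
tableaux $(P,Q)$, the function $P+Q$ determines both $e_P+e_Q$ and the
{\it content\/} of the pair, that is, the total number of entries of each
value.

Read the rows of $T$ from top to bottom, each from right to left. In each
row the entries $i+1$ are read before the entries $i$, so the result is a
lattice word if and only if $e_T\leq0$.

\begin{theorem}
\label{th:LR}
{\rm Littlewood-Richardson rule, see~\cite[Section~I.9]{Mac}} \
For a shape $C$, the coefficient of $s_\kappa$ in $s_C$ is the number of
tableaux $T$ of shape $C$ and content $\kappa$ with $e_T\leq0$.
\end{theorem}

\subsection{Folding}

Suppose that each arrow $u\to v$ carries a number $c_{uv}$. For
$b:\partial V\to\Z$, let $L(b)$ be the set of functions $f:V\to\Z$ that
agree with $b$ on $\partial V$ and satisfy
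\begin{equation}
\label{eq:Lip}
|f(u)-f(v)|\leq c_{uv}\qquad\textrm{for every arrow } u\to v.
\end{equation}
The next lemma is a form of the reflection principle. The idea of its proof
is known as cell transfer in combinatorics~\cite{LP} and as cluster swapping
in probability~\cite{She,CP}.

\begin{lemma}
\label{lem:fold}
There is an injection $f\mapsto f^*$ from $L(b)$ to $L(|b|)$ such that
$|f^*|=|f|$.
\end{lemma}

\begin{proof}
Given $f\in L(b)$, call an arrow $u\to v$ {\it rigid\/} if
$|f(u)|+|f(v)|>c_{uv}$. The rigid arrows, with directions ignored, divide
$V$ into connected components, which we call {\it clusters}.
By~\eqref{eq:Lip}, a rigid arrow has $f(u)f(v)>0$. So $f$ has constant sign
on each cluster.

Let $f^*$ be obtained by negating $f$ on every cluster that contains a
boundary vertex with $b<0$. Then $f^*=|b|$ on $\partial V$. The
inequality~\eqref{eq:Lip} survives on a rigid arrow because both ends are in
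the same cluster, and on any other arrow because
$|f^*(u)-f^*(v)|\leq|f(u)|+|f(v)|\leq c_{uv}$. Finally, $|f^*|=|f|$
determines the clusters, and $b$ determines which of them were negated.
Thus $f$ can be recovered from $f^*$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

For a pair of tableaux $(P,Q)$, let $d:=\max(e_P+e_Q,\,0)$. Let us say that
the pair is {\it Yamanouchi\/} if, for every arrow $u\to v$,
\begin{equation}
\label{eq:Y}
P(u)-P(v)\geq d(u)\qquad\textrm{and}\qquad Q(u)-Q(v)\geq d(v).
\end{equation}
Let $N(A,B)$ be the number of Yamanouchi pairs of content $\kappa$ in which
$P$ has shape $A$ and $Q$ has shape $B$. We first prove the required
inequality for these numbers, and then identify them with the Schur
coefficients.

\begin{lemma}
\label{lem:ineq}
We have $N(B,A)=N(A,B)\leq N(A\vee B,A\wedge B)$.
\end{lemma}

\begin{proof}
Let $A=\lambda/\mu$ and $B=\nu/\rho$. In all three counts, the sum $S=P+Q$
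has the boundary values $\mu+\rho$ and $\lambda+\nu$. We compare the counts
separately for each $S$ that occurs in one of them. Fixing $S$ fixes the
content and the function $d$. The substitution
$$
f:=P-Q-d
$$
is a bijection from pairs of integer functions $(P,Q)$ with sum $S$ to
integer functions $f$ with $f\equiv S+d\pmod 2$. Put
$c_{uv}:=S(u)-S(v)-d(u)-d(v)$. Since $2P=S+d+f$ and $2Q=S-d-f$, we get
\begin{align*}
2\bigl(P(u)-P(v)-d(u)\bigr)&=c_{uv}+\bigl(f(u)-f(v)\bigr),\\
2\bigl(Q(u)-Q(v)-d(v)\bigr)&=c_{uv}-\bigl(f(u)-f(v)\bigr).
\end{align*}
Hence~\eqref{eq:Y} is equivalent to~\eqref{eq:Lip}. Semistandardness need
not be imposed separately, as it follows from~\eqref{eq:Y} and $d\geq0$.

On $\partial V$ we have $f=P-Q$. Let $b(r,0):=\mu_r-\rho_r$ and
$b(r,n):=\lambda_r-\nu_r$. Then the Yamanouchi pairs with sum $S$ and shapes
$(A,B)$, $(B,A)$, and $(A\vee B,A\wedge B)$ correspond to the functions
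$f\equiv S+d\pmod2$ in $L(b)$, $L(-b)$, and $L(|b|)$, respectively. Changes
of sign preserve parity. So the bijection $f\mapsto-f$ gives the equality,
and the injection of Lemma~\ref{lem:fold} gives the inequality.
\end{proof}

Let $A^\uparrow$ be the shape $A$ moved up by one row. For a function $h$,
write $h^\uparrow(r,i):=h(r+1,i)$. Then $P\mapsto P^\uparrow$ is a
content-preserving bijection from tableaux of shape $A$ to tableaux of shape
$A^\uparrow$.

\begin{lemma}
\label{lem:slide}
A pair $(P,Q)$ is Yamanouchi if and only if $(Q,P^\uparrow)$ is.
Consequently, $N(A,B)=N(B,A^\uparrow)$.
\end{lemma}

\begin{proof}
For a tableau $T$ and a vertex $u\notin\partial V$, let $\Out_T(u)$ be the
smallest drop of $T$ along an arrow leaving $u$, and let $\In_T(u)$ be the
smallest drop along an arrow entering $u$. All drops are nonnegative, and
$d=0$ on $\partial V$. So~\eqref{eq:Y} says that
\begin{equation}
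\label{eq:inout}
e_P+e_Q\leq\Out_P\quad\textrm{and}\quad e_P+e_Q\leq\In_Q
\qquad\textrm{on } V\setminus\partial V.
\end{equation}
Let $0<i<n$. The arrows leaving $(r,i)$ end at $(r,i-1)$ and $(r+1,i+1)$,
and the arrows entering $(r+1,i)$ start at the same two vertices. If $x$ and
$y$ are the values of $T$ at these vertices, then
$\Out_T(r,i)=T(r,i)-\max(x,y)$ and $\In_T(r+1,i)=\min(x,y)-T(r+1,i)$.
Therefore
$$
\In_T(r+1,i)-\Out_T(r,i)=\bigl(y-T(r+1,i)\bigr)-\bigl(T(r,i)-x\bigr).
$$
The right-hand side is the number of entries $i+1$ in row $r+1$ minus the
number of entries $i$ in row $r$, which is $e_T(r+1,i)-e_T(r,i)$. In other
words, if $g_T:=\In_T-e_T$, then $\Out_T-e_T=g_T^\uparrow$.
Now~\eqref{eq:inout} becomes
$$
e_Q\leq g_P^\uparrow\qquad\textrm{and}\qquad e_P\leq g_Q.
$$
For the pair $(Q,P^\uparrow)$, this criterion reads
$e_P^\uparrow\leq g_Q^\uparrow$ and $e_Q\leq g_P^\uparrow$. These are the
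same two conditions.
\end{proof}

\begin{theorem}
\label{th:rule}
{\rm cf.~\cite{NP,NNW}} \
The coefficient of $s_\kappa$ in $s_A\,s_B$ equals $N(A,B)$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:slide} and~\ref{lem:ineq} give
$N(A,B)=N(B,A^\uparrow)=N(A^\uparrow,B)$, and clearly $s_{A^\uparrow}=s_A$.
Sliding $A$ up repeatedly, we may assume that every nonempty row of $A$ is
strictly above every nonempty row of $B$.

For $0<i<n$, a Yamanouchi pair satisfies $d(r,i)\leq P(r,i)-P(r,i-1)$ and
$d(r,i)\leq Q(r,i+1)-Q(r,i)$. One of these two bounds is zero, because row
$r$ is empty in $A$ or in $B$. So $d=0$. Conversely, any pair of tableaux
with $d=0$ is Yamanouchi. Thus $N(A,B)$ counts the pairs of content $\kappa$
with $e_P+e_Q\leq0$.

Now move $A$ horizontally until it is strictly to the right of $B$. The two
diagrams together form a shape $C$ with $s_C=s_As_B$, and a pair $(P,Q)$ is
the same as a tableau $T$ of shape $C$, with $e_T=e_P+e_Q$. It remains to
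apply Theorem~\ref{th:LR}.
\end{proof}

Since $n$ and $\kappa$ were arbitrary, Theorem~\ref{th:rule} and the
inequality in Lemma~\ref{lem:ineq} prove Theorem~\ref{th:main}. \qed

\medskip

For example, let $A=(2)$ and $B=(1,1)$, so that $A\vee B=(2,1)$ and
$A\wedge B=(1)$. The two terms of $s_2s_{11}=s_{31}+s_{211}$ correspond to
two Yamanouchi pairs, which are folded as follows:
$$
\left(\begin{smallmatrix}1&1\end{smallmatrix}\,,\
\begin{smallmatrix}1\\2\end{smallmatrix}\right)\longmapsto
\left(\begin{smallmatrix}1&1\\2&\end{smallmatrix}\,,\
\begin{smallmatrix}1\end{smallmatrix}\right),
\qquad
\left(\begin{smallmatrix}1&1\end{smallmatrix}\,,\
\begin{smallmatrix}2\\3\end{smallmatrix}\right)\longmapsto
\left(\begin{smallmatrix}1&1\\3&\end{smallmatrix}\,,\
\begin{smallmatrix}2\end{smallmatrix}\right).
$$
The only Yamanouchi pair that is missed is
$\left(\begin{smallmatrix}1&1\\2&\end{smallmatrix}\,,\
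\begin{smallmatrix}2\end{smallmatrix}\right)$, in agreement with
$s_{21}s_1-s_2s_{11}=s_{22}$.

Let us indicate the dictionary with earlier work; none of it was used above.
The number $\Out_T(r,i)$ counts the entries $i$ in row $r$ with no $i+1$
below them, and $\In_T(r,i)$ counts the entries $i+1$ in row $r$ with no $i$
above them. In these terms, \eqref{eq:inout} is the highest weight condition
of~\cite{NP} for the shuffle tableau made of alternating rows of $P$ and
$Q$. The sum $S$ plays the role of the fixed half of a skep in~\cite{Spe}.
The symmetry $f\mapsto -f$, that is, $(P,Q)\mapsto(Q+d,P-d)$, has
counterparts given by Bender-Knuth involutions in~\cite{NNW} and by the
octahedron recurrence in~\cite{Spe}.

\section{Proof of Theorems~\ref{th:Oko}--\ref{th:LLT} and their extensions}
\label{sec:consequences}

For completeness, we deduce the three inequalities in their general skew
forms. The statements and the method of this section come
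from~\cite[Section~4]{LPP}. We return to ordinary partitions, pad them with
zeros to a common length $k$, and view a skew shape $\lambda/\mu$ as the
vector $(\lambda_1,\dots,\lambda_k,\mu_1,\dots,\mu_k)$. Rounding is
coordinate-wise. Adding $1$ to all coordinates translates a shape and does
not change its Schur function.

\begin{theorem}
\label{th:average}
Any skew shapes $A$ and $B$ satisfy
$s_{\lceil\frac{A+B}2\rceil}\,s_{\lfloor\frac{A+B}2\rfloor}\geq_s s_A\,s_B$.
\end{theorem}

\begin{proof}
The two moves
$$
(A,B)\mapsto(A\vee B,\ A\wedge B),\qquad
(A,B)\mapsto\bigl(A\wedge(B+1),\ (A\vee(B+1))-1\bigr)
$$
preserve $A+B$ and, by Theorem~\ref{th:main}, weakly increase $s_As_B$.
After the first move, each pair $(x,y)$ of corresponding coordinates has
$x\geq y$. The second move then fixes $(x,y)$ if $x-y\leq1$, and otherwise
sends it to $(y+1,x-1)$, which lowers $|x-y|$ by $2$. Alternate the moves
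until $|x-y|\leq 1$ in all coordinates, and finish with the first move. The
result is $(\lceil\frac{A+B}2\rceil,\lfloor\frac{A+B}2\rfloor)$.
\end{proof}

Theorem~\ref{th:Oko} is the case in which no rounding occurs.

\begin{theorem}
\label{th:deal}
Given skew shapes $\lambda^{(p)}/\mu^{(p)}$ for $p=1,\dots,m$, put
$\lambda=\bigcup_p\lambda^{(p)}$ and $\mu=\bigcup_p\mu^{(p)}$. Then
$\prod_{p=1}^m s_{\lambda^{[p,m]}/\mu^{[p,m]}}\geq_s
\prod_{p=1}^m s_{\lambda^{(p)}/\mu^{(p)}}$.
\end{theorem}

\begin{proof}
The standard involution $\omega$ is a ring automorphism that transposes skew
shapes and preserves $\geq_s$. So we may work with the transposes
$A_1,\dots,A_m$ of the given shapes. The coordinates of $A_1+\dots+A_m$ are
the column lengths of $\lambda$ and $\mu$.

For $p<q$, replacing $(A_p,A_q)$ by
$(\lceil\frac{A_p+A_q}2\rceil,\lfloor\frac{A_p+A_q}2\rfloor)$ preserves this
sum and, by Theorem~\ref{th:average}, weakly increases
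$s_{A_1}\cdots s_{A_m}$. A replacement that changes anything either lowers
the sum of squares of all coordinates, or keeps it and lowers the sum of the
coordinates of $A_1+2A_2+\dots+mA_m$. Hence we eventually reach shapes that
no replacement changes. Their entries $a_1,\dots,a_m$ in any one coordinate
satisfy $a_1\geq\dots\geq a_m\geq a_1-1$. So $a_p$ is the number of terms of
$p,p+m,p+2m,\dots$ that do not exceed the column length $a_1+\dots+a_m$.
This says that the final $A_p$ is the transpose of
$\lambda^{[p,m]}/\mu^{[p,m]}$.
\end{proof}

Theorem~\ref{th:FFLP} is the case of two straight shapes. To obtain
Theorem~\ref{th:LLT}, let $l\leq m$ and take the shapes
$\lambda^{[1,l]},\dots,\lambda^{[l,l]}$ followed by $m-l$ empty ones.

\end{document}
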